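# Vanishing Signatures Reappear: A Dichotomy for Symmetric Holant Problems Modulo Powers of Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Holant problems defined by finite sets of symmetric integer-valued Boolean constraint functions, modulo every power of two. The problem is in polynomial time modulo every $2^k$ if the set, reduced modulo 2, is (1) affine, (2) a translate of an affine set by a cube root of unity, (3) of matchgate type, (4) of Fibonacci type, or (5) of low degree. Every other set has a computable threshold $\kappa$: the problem is in polynomial time modulo $2^k$ for $k<\kappa$, and $\oplus$P-hard for $k\ge\kappa$. Every positive integer occurs as a threshold. We also characterize the symmetric sets whose Holant is always even. This answers a question of Guo, Lu and Valiant and makes their parity dichotomy explicit.

**Key words.** counting complexity, modular counting, Holant problems, dichotomy theorem, vanishing signatures

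## 1 Introduction

A Holant problem places a constraint function, or *signature*, at each vertex of a graph. It asks for the sum, over all 0-1 edge assignments, of the product of the local values. Matchings, factors and counting constraint satisfaction problems (#CSP) all have this form. Over the complex numbers, Cai, Guo and Williams [5] classified the symmetric Boolean case. Recent preprints treat all Boolean signatures [12] and all finite domains [16].

For a fixed modulus the boundary between easy and hard is different, and powers of two are exceptional. The permanent is #P-hard, yet it is easy modulo every fixed $2^k$ [13]. Boolean #CSP has been classified for every modulus [8, 9]. For Holant problems, Guo, Lu and Valiant [10] classified the symmetric signatures modulo 2. One of their tractable cases consists of the *vanishing* sets, whose Holant is always even. They handled these sets by an existential argument and left their characterization open, so their criterion was not known to be decidable. To our knowledge, there has been no classification even modulo 4.

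These two gaps are related, because vanishing can hide a hard problem. The number of 3-factors of a 6-regular graph is always divisible by 4, and we will see that it is $\oplus$P-hard to compute modulo 8. Other vanishing sets hide nothing, and remain easy modulo every power of two. Among them is a class contained in none of the affine, matchgate and Fibonacci classes.

We close both gaps. Theorem 4.5 shows that a symmetric set vanishes modulo 2 for one of two reasons: its signatures have degree at most half their arity, or they share a translation symmetry. The translation may lie in an extension field, or be infinitesimal. Theorem 5.3 is the dichotomy modulo $2^k$. Its five tractable classes are explicit. For the other sets we give an algorithm and a logarithmic bound for the threshold, but no closed formula.

The proofs view signatures as polynomials over $\mathbb F_2$. Their leading terms count orientations, and the lower terms can often be ignored. This is an analogue in characteristic two of the counting argument behind the vanishing signatures of [5]. It is also close to Ax's divisibility theorem [1]. We take ideals of linear combinations of gadgets from Cai and Young [6], and the encoding of #CSP by Eulerian orientations from Cai, Fu and Shao [4]. Bundles of parallel edges were used modulo a prime in [3]. The special role of $2^s-1$ edges reflects that of the Steinberg modules of $\mathrm{SL}_2$ (see [2]), although we need no result from that theory.

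## 2 Preliminaries

### 2.1 Problems and Definitions

A signature of arity $n\ge1$ is a function $f:\{0,1\}^n\to\mathbb Z$. A symmetric signature is written $[f_0,\dots,f_n]$, where $f_w$ is its value at Hamming weight $w$. A *grid* $\Omega$ over a set $\mathcal F$ is a nonempty multigraph, with loops allowed, in which each vertex $v$ carries some $f_v\in\mathcal F$ of arity $\deg v$. Its value is
$$\operatorname{Holant}_\Omega=\sum_{x\in\{0,1\}^{E}}\ \prod_v f_v(x|_{E(v)}).$$
The problem $\operatorname{Holant}_{2^k}(\mathcal F)$ asks for this value modulo $2^k$. Here $k$ and the finite set $\mathcal F$ of symmetric signatures are fixed, and $\Delta$ is the largest arity in $\mathcal F$. Hardness is under polynomial-time Turing reductions.

Unless we say otherwise, calculations are modulo 2, and we use the same letter for a signature and its reduction. A signature of arity $n$ is then a multilinear polynomial over $\mathbb F_2$, that is, an element of $V^{\otimes n}$ with $V=\operatorname{span}(1,x)$. The symmetric ones form the space $\operatorname{Sym}_n$, with basis the elementary symmetric polynomials $e_0,\dots,e_n$.

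If $f$ has degree $d$, its *codegree* is $r=n-d$, its *type* is $(d,r)$, and its *excess* is $d-r$. The zero signature has degree and excess $-\infty$.

Summing over an edge is the pairing
$$\langle1,1\rangle=0,\qquad \langle1,x\rangle=\langle x,1\rangle=\langle x,x\rangle=1. \tag{1}$$
So a self-loop sends $e_j$ to $e_{j-2}$, and attaching the unary $1=[1,1]$ sends $e_j$ to $e_{j-1}$. Write $v_u=x+u$. Attaching $v_u$ to a variable sets that variable to $u+1$. In particular $\langle v_u,v_{u'}\rangle=1+u+u'$.

### 2.2 Holographic Transformations

For $b$ in a commutative $\mathbb F_2$-algebra, the *translation* $\tau_b$ substitutes $x_i+b$ for every variable $x_i$. It preserves (1). It is therefore an orthogonal holographic transformation in the sense of [15], and it commutes with joining edges. Note that $\tau_b^2$ is the identity and that $\tau_1$ reverses a symmetric signature. We write $\omega$ for a primitive cube root of unity, in $\mathbb F_4$ or in $\mathbb C$.

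### 2.3 Gates and Ideals

A *gate* is a grid with dangling edges, called *legs*. Summing over its internal edges gives its signature. We allow bare wires, which have signature $I=1+x+y$, and the empty gate, which has value 1. A closed wire contributes the factor 2.

A *quantum gate* is an integer linear combination of gates. Let $\mathcal C$ be the set of signatures of quantum gates, reduced modulo 2. For $h\in\mathcal C$, the *ideal* $\mathcal I(h)$ consists of the signatures obtained by joining the legs of $h$ to legs of an element of $\mathcal C$. It is closed under addition, and $g\in\mathcal I(h)$ implies $\mathcal I(g)\subseteq\mathcal I(h)$.

A signature with $r$ input legs and $r$ output legs is an *operator* on $V^{\otimes r}$.

### 2.4 Tractable Signatures

We define five classes of symmetric signatures over $\mathbb F_2$. The *degenerate* signatures are $0$, $[1,0,\dots,0]$, $[0,\dots,0,1]$ and $[1,\dots,1]$. The *parity* signatures are $e_1$ and $1+e_1$.

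1. $\mathscr A$ consists of the degenerate signatures, the parities and the equalities $[1,0,\dots,0,1]$.
2. $\mathscr A'$ consists of the $f$ with $\tau_\omega f\in\mathscr A$.
3. $\mathscr M$ consists of the degenerate signatures, the parities, and $[a,1,0,\dots,0]$ and $[0,\dots,0,1,a]$ for $a\in\{0,1\}$.
4. $\mathrm{Fib}$ consists of the degenerate signatures, $[0,1,0]$, and the $f$ with $f_{w+2}=f_{w+1}+f_w$ for all $w$.
5. $\mathscr L$ consists of the signatures of negative excess, together with $[1,0,1]$ and $[0,1,0]$.

The image $\tau_\omega g$ is defined over $\mathbb F_2$ exactly when $\tau_1g=g$. Hence $\mathscr A'$ consists of the constants, the parities of even arity, and the translates of the equalities. The translate of the equality of arity $n$ has $f_w=0$ exactly when $3\mid n+w$.

A signature satisfying the Fibonacci recurrence is a combination of $v_\omega^{\otimes n}$ and $v_{\omega^2}^{\otimes n}$. So $\tau_\omega$ maps it to some $[a,0,\dots,0,b]$ over $\mathbb F_4$. Every member of the first four classes has degree at most 1 or codegree at most 1.

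### 2.5 Known Results

Call $\mathcal F$ *vanishing* if every grid over it has even value.

**Theorem 2.1** (Guo, Lu and Valiant [10]). *If $\mathcal F$ is not vanishing, and modulo 2 is contained in none of $\mathscr A$, $\mathscr M$ and $\mathrm{Fib}$, then $\operatorname{Holant}_2(\mathcal F)$ is $\oplus$P-hard.*

We use this theorem only in Lemma 7.2. We also use three other known facts.

- Computing the parity of the number of independent sets of a graph is $\oplus$P-hard [14].
- For fixed $k$, perfect matchings of multigraphs can be counted modulo $2^k$ in polynomial time [11].
- Over an infinite field, every endomorphism of $V^{\otimes m}$ that commutes with $\mathrm{GL}(V)$ is a linear combination of permutations of the factors [7].

For $m=2^s-1$, let $\Pi_m$ be the operator on $V^{\otimes m}$ that replaces each monomial of degree $j$ by $e_j$. Note that $\Pi_mh$ depends only on $h(x,\dots,x)$.

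**Lemma 2.2.** *$\Pi_m$ is a projection onto $\operatorname{Sym}_m$, and $\Pi_m\in\mathcal C$.*

*Proof.* Every $\binom mj$ is odd. So $\Pi_m$ is the projection onto $\operatorname{Sym}_m$ along the kernel of the map from $V^{\otimes m}$ to the symmetric power. Over $\overline{\mathbb F}_2$ both subspaces are stable under $\mathrm{GL}(V)$. By [7], $\Pi_m$ is a combination of permutations, and by linear algebra the coefficients can be taken in $\mathbb F_2$. Permutations are gates made of bare wires. ∎

## 3 Some Example Problems

**Problem 1.** In a graph with degrees 3 and 4, count the red-blue edge colorings in which no vertex of degree 3 is monochromatic and each vertex of degree 4 meets an even number of red edges.

The signatures are $[0,1,1,0]$ and $[1,0,1,0,1]$. This set is not contained in $\mathscr A$, $\mathscr M$ or $\mathrm{Fib}$. It is contained in $\mathscr A'$, so the problem is easy modulo every $2^k$.

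**Problem 2.** In a 7-regular graph, count the spanning subgraphs with all degrees in $\{0,3,5,6\}$.

The signature is $1+e_1+e_2+e_4=\sum_b v_b^{\otimes7}$, summed over the four roots of $b^4+b^2+b$. These roots form an additive subgroup of $\mathbb F_8$ that does not contain 1. By Theorem 4.5 the count is always even, although the signature is not invariant under reversal.

**Problem 3.** Count the $r$-factors of a $2r$-regular multigraph, where $r=2^s-1$ and $s\ge2$.

The count is always divisible by $2^s$, and it is $\oplus$P-hard modulo $2^{s+1}$ (Corollary 8.3).

## 4 Vanishing Signatures

### 4.1 Leading Terms

We read a monomial as an orientation of the legs: a leg is *out* if its variable occurs, and *in* otherwise. The excess of the monomial is the number of legs out minus the number in.

**Lemma 4.1.** *Suppose that each vertex $v$ of a gate has excess at most $\epsilon_v$. Then the gate has excess at most $\sum_v\epsilon_v$. The coefficient of a monomial of excess $\sum_v\epsilon_v$ is the parity of the number of orientations of the internal edges that induce, at each $v$, a monomial of $f_v$ of excess $\epsilon_v$.*

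*Proof.* Choose a monomial at every vertex and apply (1). An internal edge with both halves in kills the term. One with both halves out lowers the excess by 2. The remaining edges are oriented, and change nothing. ∎

An operator $Y$ of excess at most 0 does not increase degrees. Its *symbol* $Y^\circ$ is its degree-preserving part in the monomial basis. The symbol is given by the monomials of $Y$ of excess 0, and it has the same eigenvalues as $Y$. Put
$$\sigma_Y(t)=\sum_j S_jt^j,$$
where $S_j$ is the sum of all entries of $Y^\circ$ between monomials of degree $j$.

Let $A_r$ be the symbol of a symmetric signature of type $(r,r)$. It has one all-ones block of size $\binom rj$ for each $j$. Thus $A_r$ is not nilpotent, and each power $A_r^a$ with $a\ge0$ has $\sigma=(1+t)^r$.

The next construction forces the directions of arbitrarily many legs while adding only a bounded number of new ones.

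**Lemma 4.2.** *Let $p$ and $q$ be symmetric, of types $(d,r)$ and $(d',r')$, with $e=d-r>0$ and $e'=r'-d'>0$. Let $X$ have $\ell$ inputs, $\ell$ outputs and $a+b$ further legs, where $e\mid a$, $e'\mid b$, and $X$ has excess at most $b-a$. Let $X^*$ be the operator on $V^{\otimes\ell}$ given by the monomials of $X$ of excess $b-a$ in which the $a$ legs are in and the $b$ legs are out.*

*Attaching copies of $p$ and $q$ to $X$ gives an operator $Y$ on $V^{\otimes r}\otimes V^{\otimes d'}\otimes V^{\otimes \ell}$ of excess at most 0, with the following properties.*

1. *$Y^\circ$ never decreases the degree in the first factor, and never increases it in the second.*
2. *The part of $Y^\circ$ that preserves both degrees is $A_r^{a/e}\otimes A_{d'}^{b/e'}\otimes X^*$.*

*Proof.* Put $a/e$ copies of $p$ in series, each with $r$ inputs, $r$ outputs and $e$ side legs. Put $b/e'$ copies of $q$ in series, each with $d'$ inputs, $d'$ outputs and $e'$ side legs. Join the side legs of the first series to the $a$ legs of $X$, and those of the second to the $b$ legs. The total excess is at most 0.

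Consider an orientation counted by Lemma 4.1. Each copy of $p$ raises the degree carried along its series by the number of its side legs that are in. Each copy of $q$ lowers the degree along its series by the number of its side legs that are out. Both degrees are preserved exactly when all side legs of $p$ are out and all side legs of $q$ are in. ∎

### 4.2 Ideals Containing a Symmetric Signature

Let $m=2^s-1\ge r$, and let $D$ be a degree-preserving operator on $V^{\otimes r}$ with $\sigma_D=(1+t)^r$. By Vandermonde's identity,
$$\Pi_m(D\otimes\mathrm{id})\,e_w=\sum_j\binom rj\binom{m-r}{w-j}e_w=\binom mw e_w=e_w. \tag{2}$$
Below, $m$ is always the least number of this form with $m\ge r$. Thus $m\le2r-1$ if $r\ge1$, and $m=0$ if $r=0$.

**Lemma 4.3.** *Let $f\in\mathcal F$ have type $(r,r)$. If $Y\in\mathcal C$ is an operator on $V^{\otimes r}$ of excess at most 0 with $\sigma_Y=(1+t)^r$, then $f\in\mathcal I(Y)$.*

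*Proof.* By (2), the operator $\Pi_m(Y\otimes\mathrm{id})\in\mathcal I(Y)$ is unitriangular on $\operatorname{Sym}_m$. So some positive power of it is the identity on that space. Applied to $m$ legs of $f$, this power returns $f$. ∎

**Lemma 4.4.** *Let $f\in\mathcal F$ have arity $n$ and positive excess, and let $X\in\mathcal C$ be nonzero. Then $f\in\mathcal I(X)$. Moreover, $\mathcal I(X)$ contains an operator whose number of nonzero eigenvalues, with multiplicity, lies between 1 and $2n$.*

*Proof.* Let $f$ have codegree $r$ and excess $e$, so that $m+1\le n$. The sum of the three pairings of four legs by bare wires is the parity signature $q=1+e_1$. So $q\in\mathcal C$, and $q$ has type $(1,3)$.

Choose a monomial of largest excess in $X$. Its $2e$-th tensor power is a monomial of largest excess in $X^{\otimes2e}$, with numbers of legs in and out divisible by $2e$. Apply Lemma 4.2 to $X^{\otimes 2e}$ and this monomial, with $p=f$ and $\ell=0$. Then $X^*=1$. Add $m-r$ bare wires to the first factor, and follow by $\Pi_m$ on that factor.

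The result is an operator $Y\in\mathcal I(X)$ with image in $\operatorname{Sym}_m\otimes V$. Order the basis $e_w\otimes1$, $e_w\otimes x$ of this space by total degree, and then by degree in the last factor. By Lemma 4.2 and (2), $Y$ is unitriangular in this basis. Hence it has exactly $2(m+1)\le 2n$ nonzero eigenvalues. A positive power of $Y$ is the identity on $\operatorname{Sym}_m\otimes V$, and applied to $m+1$ legs of $f$ it returns $f$. ∎

### 4.3 Characterizing Vanishing Sets

Let $\varepsilon$ be the class of the variable in $\mathbb F_2[\varepsilon]/(\varepsilon^2)$. A *translation symmetry* of $\mathcal F$ is an element $b$, equal to $\varepsilon$ or to a nonzero element of $\overline{\mathbb F}_2$, such that $\tau_bg=g$ for all $g\in\mathcal F$. One exists exactly when the coefficients of the polynomials $\tau_ug-g$ generate an ideal of $\mathbb F_2[u]$ other than $(u)$. This can be tested by a gcd computation.

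**Theorem 4.5.** *A set $\mathcal F$ of symmetric signatures is vanishing if and only if all its members have excess at most 0, or it has a translation symmetry.*

*Proof.* Suppose all excesses are at most 0. By Lemma 4.1, the value of a grid is 0 or the parity of its number of Eulerian orientations. That number is even, by reversal.

Suppose next that $b$ is a translation symmetry. Cutting one edge of a grid gives a gate $X=\alpha xy+\beta x+\gamma y+\delta$, and the value of the grid is $\alpha+\beta+\gamma$. We have
$$0=\tau_bX-X=\alpha b(x+y)+\alpha b^2+(\beta+\gamma)b. \tag{3}$$
Hence $\alpha=\beta+\gamma=0$, and the value is 0.

Conversely, suppose that $f\in\mathcal F$ has positive excess and that there is no translation symmetry. We find a grid of odd value in four steps.

*Step 1: the coefficients of the polynomials $\tau_ug$, for $g\in\mathcal F$, generate the algebra $\mathbb F_2[u]$.*

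Let $R$ be the algebra they generate. It is not $\mathbb F_2$, since otherwise $1$ would be a symmetry. Since $\tau_{u+u'}=\tau_{u'}\tau_u$, every $a\in R$ satisfies $a(u+u')\in R[u']$.

Choose $p\in R$ of least positive degree, with $p(0)=0$. The coefficients of $p(u+u')-p(u)$ as a polynomial in $u'$ have smaller degree in $u$, so they are constant. Thus $p$ is additive, and its degree is a power of two, say $2^s$.

Suppose $a\in R$ had degree $2^sj+i$ with $0<i<2^s$. The coefficient of $u'^{\,2^sj}$ in $a(u+u')$ would have degree $i$, because $\binom{2^sj+i}{2^sj}$ is odd. This is impossible. Induction on the degree now gives $R=\mathbb F_2[p]$.

If $\deg p>1$, then $p$ has a nonzero root in $\overline{\mathbb F}_2$, or $p(\varepsilon)=0$. Either would give a symmetry. So $p=u$.

*Step 2: a binary signature of trace 1.*

Let $\mathcal D$ be the set of signatures over $\mathbb F_2[u]$ obtained from elements of $\mathcal C$ by attaching $v_u$ to an even number of legs. It is closed under tensor products and joining legs. It is also closed under sums, since we may pad with wires and $\langle v_u,v_u\rangle=1$.

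The set $\mathcal D$ contains $v_u\otimes v_u$, and also $v_{u+1}\otimes v_{u+1}=I+v_u\otimes v_u$. Joining two copies of $g\in\mathcal F$ through these signatures gives the square of any value of $\tau_ug$ on $\{0,1\}^n$. These values span the coefficients of $\tau_u g$. By Step 1, $u^2\in\mathcal D$.

Write a symmetric signature in $\mathcal D$ as $g_0+(x+y)g_1+xyg_2$, where $x,y$ are two of its variables. A self-loop gives $g_2$, and attaching $v_u$ twice gives $g_0+(1+u^2)g_2$. Hence $g_0\in\mathcal D$. In other words, we may set two variables to 0.

For $g=\sum_ja_je_j$ of arity $n$,
$$\tau_\varepsilon g-g=\varepsilon\sum_{j\ge1}(n-j+1)a_je_{j-1}.$$
Since $\varepsilon$ is not a symmetry, some $g\in\mathcal F$ has $a_j=1$ with $j\ge1$ and $n-j$ even. Set $n-j$ of its variables to 0, and add loops until the arity is 1 or 2. If it is 1, take the tensor square. We obtain a symmetric binary signature $Y\in\mathcal D$ that does not depend on $u$ and contains the monomial $xy$. Its trace is 1.

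*Step 3: $Y\otimes W\in\mathcal C$ for some nonzero $W\in\mathcal C$.*

Some element of $\mathcal C$ gives $Y$ when $v_u$ is attached to an even number of its legs. Adding wires, we get $\Gamma\in\mathcal C$ that gives $Y\otimes v_u$ when $v_u$ is attached to $N$ of its legs, where $N+1$ is a power of two.

Let $W_0$ consist of bare wires on $N+1$ legs. It gives $v_u$ when $v_u$ is attached to $N$ of them. So $\Gamma$ and $Y\otimes W_0$ agree when the $N$ variables are identified. Applying $\Pi_N$ to these legs gives $\Pi_N\Gamma=Y\otimes\Pi_NW_0$. Take $W=\Pi_NW_0$. It is nonzero, since it still gives $v_u$.

*Step 4: a grid of odd value.*

By Lemma 4.4, $f\in\mathcal I(W\otimes f)$. Since $Y\otimes W\in\mathcal C$, it follows that $Y\otimes f\in\mathcal I(f)$. By induction, $Y^{\otimes M}\otimes f\in\mathcal I(f)$ for every $M$. Hence each scalar
$$\big\langle f,\ (Y^{i_1}\otimes\dots\otimes Y^{i_n})f\big\rangle,\qquad i_1,\dots,i_n\in\{0,1\}, \tag{4}$$
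lies in $\mathcal I(f)$, where $n$ is now the arity of $f$. Each is therefore a sum of values of grids.

As a matrix, $Y$ is symmetric of trace 1, so it has distinct eigenvalues. It thus has an orthonormal eigenbasis over $\overline{\mathbb F}_2$, and its two spectral projections are combinations of $I$ and $Y$. So the square of every coordinate of $f$ in this basis is a combination of the scalars (4). Since $f\ne0$, one of these scalars is nonzero. ∎

## 5 Main Result, Algorithms, and Plan of the Hardness Proof

**Definition 5.1.** Fix $k$. The integer signature $h$ of a quantum gate is *null* if, for some $t$, joining all legs of $h^{\otimes t}$ to those of any gate gives 0 modulo $2^k$. Otherwise $h$ is *persistent*.

Thus $f\in\mathcal F$ is persistent exactly when there are grids of nonzero value modulo $2^k$ with arbitrarily many vertices labeled $f$.

**Lemma 5.2.** *Whether $h$ is null depends only on $h$ modulo 2. If $h$ is null, so is every element of $\mathcal I(h)$.*

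*Proof.* A sum of null signatures is null, by expanding a high tensor power. A signature that is 0 modulo 2 is null, with $t=k$. Joining a null signature to a quantum gate gives a null signature. ∎

**Theorem 5.3.** *Let $\mathcal F$ be a finite set of symmetric integer-valued Boolean signatures.*

1. *If $\mathcal F$ modulo 2 is contained in one of $\mathscr A$, $\mathscr A'$, $\mathscr M$, $\mathrm{Fib}$ and $\mathscr L$, then $\operatorname{Holant}_{2^k}(\mathcal F)$ is in polynomial time for every $k$.*
2. *Otherwise, let $\kappa$ be the least $k$ for which some $f\in\mathcal F$ outside $\mathscr L$ is persistent. Then $\operatorname{Holant}_{2^k}(\mathcal F)$ is in polynomial time for $k<\kappa$, and is $\oplus$P-hard for $k\ge\kappa$.*

*In case 2, the threshold $\kappa$ is at most $\log_2\Delta+2$ and is computable from $\mathcal F$. It equals 1 exactly when both conditions of Theorem 4.5 fail.*

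### 5.1 Algorithms

**Lemma 5.4.** *Fix $k$ and $T$, and fix one of the classes $\mathscr A,\mathscr A',\mathscr M,\mathrm{Fib}$. The value modulo $2^k$ can be computed in polynomial time on grids in which at most $T$ vertices have labels outside this class.*

*Proof.* For $\mathscr A'$ and $\mathrm{Fib}$, first transform all labels by the matrix
$$Q=\begin{bmatrix}\omega^2&\omega\\-\omega&\omega^2\end{bmatrix}$$
over $\mathbb Z[\omega]$. Modulo 2 this matrix is $\tau_\omega$. Since $Q^{\mathsf T}Q=-I$, the value is multiplied by $(-1)^{|E|}$.

Now write each label from the class as $\tilde f+2g$. For $\mathscr A$, $\mathscr M$ and the transformed $\mathscr A'$, let $\tilde f$ be the 0-1 lift. For the transformed $\mathrm{Fib}$, let $\tilde f$ be a product of unaries, $[0,1,0]$, or $[a,0,\dots,0,b]$.

Expand the value. Terms that use $2g$ at $k$ or more vertices vanish, and polynomially many terms remain. In each of them, enumerate the values of the edges at the at most $T+k-1$ exceptional vertices. This leaves grids over the lifts $\tilde f$ and the pins $[1,0]$, $[0,1]$.

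For $\mathscr A$ and $\mathscr A'$, such a grid counts the solutions of a linear system over $\mathbb F_2$. For $\mathrm{Fib}$, split the products into unaries. The value of one edge then determines all edges of its component.

For $\mathscr M$, we reduce to perfect matchings. The Exact-One signatures $[0,1,0,\dots,0]$ include $[0,1]$ and $[0,1,0]$, and the latter reverses any leg. A triangle of ternary Exact-One vertices gives $[0,1,0,1]$, from which all parities are built. The signature $[1,1,0,\dots,0]$ is Exact-One with $[1,1]$ attached. Finally, all copies of $[1,1]$ in the grid together form the sum of the two parity signatures. So the value is a sum of at most two perfect matching counts, and [11] applies. ∎

**Lemma 5.5.** *If every $f\in\mathcal F$ outside $\mathscr L$ is null, then $\operatorname{Holant}_{2^k}(\mathcal F)$ is in polynomial time.*

*Proof.* There is a $T$ such that grids with more than $T$ vertices outside $\mathscr L$ have value 0 modulo $2^k$. Consider a grid with at most $T$ such vertices and with $\nu$ vertices of negative excess.

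Write each label in $\mathscr L$ as $f'+2f''$, where the integer multilinear polynomial $f'$ has coefficients 0 and 1. Expand, discard the terms that use $2f''$ at least $k$ times, and choose a monomial at each vertex. The total excess of these monomials is at most $(T+k)\Delta-(\nu-k)$.

This total is twice the number of edges with both halves out, minus twice the number with both halves in. Each edge of the second kind contributes the factor 2. So the value is 0 modulo $2^k$ once $\nu$ exceeds a constant.

In the remaining grids, all but a bounded number of labels reduce to $[1,0,1]$ or $[0,1,0]$. Apply Lemma 5.4 to $\mathscr A$. ∎

### 5.2 Plan of the Hardness Proof

The following lemma lets us design all our gates modulo 2.

**Lemma 5.6.** *Fix $d$. With an oracle for $\operatorname{Holant}_{2^k}(\mathcal F)$, one can decide in polynomial time whether a given gate with $d$ legs is null.*

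*Proof.* Such gates have finitely many signatures modulo $2^k$. Choose one $t$ that works for all the null ones. For each persistent one $h$, fix a gate $K_h$ that gives a nonzero value when joined to $h^{\otimes t}$. Given $X$, join $X^{\otimes t}$ to each $K_h$ in turn. Some answer is nonzero exactly when $X$ is persistent. ∎

A signature outside $\mathscr L$ has positive excess, or has type $(r,r)$ with $r\ge2$. Section 6 treats a persistent signature of the second kind, and Section 7 one of the first kind. Section 8 bounds and computes the threshold.

## 6 Signatures of Excess Zero

In this section $H$ is a graph with at least one edge and no isolated vertex, and $c$ is the parity of its number of independent sets. Computing $c$ is $\oplus$P-hard, since an isolated vertex would only make the count even.

All vertices of our gates carry a symmetric signature of type $(r,r)$. By Lemma 4.1, symbols count Eulerian orientations.

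A *bundle* is a set of $2^j$ parallel edges. Since $\binom{2^j}{i}$ is even for $0<i<2^j$, we need only count orientations in which all edges of a bundle agree. When we compute $\sigma$, the same holds for $2^j$ inputs, or $2^j$ outputs, at one vertex.

**Lemma 6.1.** *For $r=2$, one can construct from $H$ in polynomial time a gate $B$ with one input and one output such that $B^\circ=c\cdot\mathrm{id}$.*

*Proof.* Join two vertices by a bundle of size 2. The two legs of one vertex are then both out and those of the other both in, or the reverse. Call the legs of one vertex positive and those of the other negative.

Chain such gates by joining a positive leg of each to a negative leg of the next. For any $t\ge2$ this gives a *variable gate* with $t$ positive and $t$ negative legs. In state 1 its positive legs are out and its negative legs are in, and in state 0 the reverse holds. For $t=1$ a single edge does the same.

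Take a variable $z_u$ for each vertex $u$ of $H$, a variable $z_e$ for each edge $e$, and one more variable $z_0$. For each edge $e=uv$ add two vertices. Join one to positive legs of $z_u,z_v,z_e,z_0$, and the other to negative legs of the same variables. Both impose
$$z_u+z_v+z_e+z_0=2$$
as an equation over the integers. Leave one negative and one positive leg of $z_0$ as the input and the output.

The solutions with $z_0=1$ correspond to the independent sets of $H$. By complementation, so do those with $z_0=0$. ∎

The case $r=3$ needs a different construction. For a perfect matching $M$ on a set of bundles, let $[M]$ be the condition that exactly one bundle of each matched pair is out.

**Lemma 6.2.** *Let $r=3$, and let $M_0,M_1$ be perfect matchings on a set of at least four ports. There is a gate of linear size with a bundle of two legs at each port, and with one further input and one further output, that has the following property. When the legs in each bundle agree, its part of excess 0 is $[M_0]+[M_1]$ times the identity on the further input and output.*

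*Proof.* We may assume that $M_0\cup M_1$ is a single alternating cycle. Indeed, suppose that $ab\in M_0$ and $a'b'\in M_1$ lie on different alternating cycles. Add ports $y,y'$. Replace $ab$ by $ay,by'$, and replace $a'b'$ by $a'y,b'y'$. This merges the two cycles, and joining $y$ to $y'$ recovers both matchings.

So let the ports be $\mathbb Z_n$, with $n\ge4$ even, and let $M_0,M_1$ be the two perfect matchings of the $n$-cycle. Take a vertex for each port $i$, with the bundle of that port attached to it. For each $i$ add a short edge $\{i,i+1\}$ and a long edge $\{i-1,i+1\}$. Cut the long edge with index 1 to get the further input and output.

Every vertex has odd out-degree on its four single edges. As $n$ is even, exactly one half of the cut edge is out. We may therefore count orientations of the uncut graph, with the direction of this edge fixed.

Let $a_i,b_i\in\{0,1\}$ indicate that the $i$th short and long edges point forward, and put $\phi_i=a_i+b_i+b_{i+1}$. The out-degree of vertex $i$ on its single edges is $2+\phi_i-\phi_{i-1}$. So the bundles prescribe the steps $\pm1$ of a closed walk $\phi$ in $\{0,1,2,3\}$. If the steps do not sum to 0, both the count and $[M_0]+[M_1]$ are 0.

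For a given walk, the number of orientations with $b_1$ fixed is a diagonal entry of $P_{\phi_1}\cdots P_{\phi_n}$, where
$$P_0=\begin{bmatrix}1&0\\0&0\end{bmatrix},\quad P_1=\begin{bmatrix}1&1\\1&0\end{bmatrix},\quad P_2=\begin{bmatrix}0&1\\1&1\end{bmatrix},\quad P_3=\begin{bmatrix}0&0\\0&1\end{bmatrix}.$$
We must sum over the walks with the prescribed steps. These walks are translates of each other, and have the same width $\max\phi-\min\phi$.

Modulo 2 we have $P_1P_2=P_2P_1=I$ and $P_0P_3=P_3P_0=0$. So a walk that visits both 0 and 3 contributes 0. This settles all widths above 2.

If the width is at most 2, then $\phi$ has a constant value $\gamma$ on the odd or on the even positions. By transposing we may assume the odd ones. The product then splits into factors $P_\gamma P_{\gamma\pm1}$, each of which is idempotent. Their diagonals are:

| | $\gamma=0$ | $\gamma=1$ | $\gamma=2$ | $\gamma=3$ |
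|---|---|---|---|---|
| step up | $(1,0)$ | $(1,1)$ | $(0,1)$ | |
| step down | | $(1,0)$ | $(1,1)$ | $(0,1)$ |

The two factors with diagonal $(1,1)$ equal $I$. For width 1, all factors are up or all are down, and each row of the table sums to $(0,0)$. For width 2 both kinds occur, so $\gamma\in\{1,2\}$, and the sum is $(1,0)+(0,1)=(1,1)$.

Thus the count is odd exactly for width 2. This means that $\phi$ is constant on exactly one parity class of positions, which says that exactly one of $[M_0]$, $[M_1]$ holds. ∎

**Lemma 6.3.** *For every $r\ge2$, one can construct from $H$ in polynomial time a gate $N$ with $r$ inputs, $r$ outputs and no bare wires, such that $\sigma_N=c(1+t)^r$.*

*Proof.* We use induction on $r$.

*The case $r=2$.* Attach $B$ to one input of a single vertex. Then $N^\circ=cA_2$.

*The case $r=3$.* Give each vertex $u$ of $H$ four ports $p,p',q,q'$ for each incident edge. Let $M_0$ contain the pairs $pq,p'q'$, and let $M_1$ contain $pp',qq'$. Represent $u$ by the gate of Lemma 6.2.

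For an edge $uv$ of $H$, join $q_u$ to $q_v$, $q'_u$ to $q'_v$, and $p_u$ to $p'_v$. For every choice of matchings at $u$ and $v$, this gives a path from $p'_u$ to $p_v$. It gives an additional closed cycle exactly when both choose $M_1$. Put these paths in series over all edges of $H$, and put the further inputs and outputs in series as well.

A closed cycle has two orientations. So a choice of matchings survives exactly when the vertices choosing $M_1$ form an independent set. Hence $\sigma_N=c(1+t^2)(1+t)$.

*The case $r=2^s\ge4$.* In the gate for $r=2$, replace each edge and leg by a bundle of size $2^{s-1}$. This replaces $t$ by $t^{2^{s-1}}$ in $\sigma$.

*The case $r=2^s+1\ge5$.* Take the preceding gate, and add a path of single edges through all its vertices, from a new input to a new output. The bundles have even size, so the path cannot change direction at a vertex. This multiplies $\sigma$ by $1+t$.

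*The case $r=2^s+r'$ with $2\le r'<2^s$.* Take the gate for $r'$, and add a path of bundles of size $2^s$ through all its vertices. A change of direction at a vertex would require $r'\pm2^s$ of its other $2r'$ edges to be out, which is impossible. This multiplies $\sigma$ by $1+t^{2^s}=(1+t)^{2^s}$. ∎

**Theorem 6.4.** *If some $f\in\mathcal F$ of type $(r,r)$ with $r\ge2$ is persistent, then $\operatorname{Holant}_{2^k}(\mathcal F)$ is $\oplus$P-hard.*

*Proof.* Label the vertices of $N$ by $f$, and regard $f$ as an operator on $V^{\otimes r}$. The symbol of $fNf$ is $A_rN^\circ A_r=cA_r^2$. Put $X=(fNf)^{r+1}$.

If $c=0$, then $fNf$ strictly lowers degrees. So $X$ is 0 modulo 2, and is null. If $c=1$, then $\sigma_X=(1+t)^r$. By Lemma 4.3, $f\in\mathcal I(X)$, and so $X$ is persistent by Lemma 5.2. Lemma 5.6 therefore computes $c$. ∎

## 7 Signatures of Positive Excess

In this section $f\in\mathcal F$ is persistent and has positive excess. By Lemmas 4.4 and 5.2, a gate is null exactly when it is 0 modulo 2. By Lemma 5.6, the oracle decides whether a gate with a bounded number of legs is 0 modulo 2.

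**Lemma 7.1.** *If $f$ has codegree at least 2, then $\operatorname{Holant}_{2^k}(\mathcal F)$ is $\oplus$P-hard.*

*Proof.* Let $f$ have type $(d,r)$, with $d>r\ge2$. Self-loops on $f$ give a signature $q$ of type $(d',r)$ with $d'\in\{0,1\}$.

Put $(d-r)(r-d')$ copies of the gate $B$ of Lemma 6.1 in series. Replace each vertex by $f$. Of its $d+r-4$ additional legs, designate $r-2$ to be in and $d-2$ to be out. The resulting gate $X$ satisfies the hypotheses of Lemma 4.2, with $p=f$, $\ell=1$ and $X^*=c\cdot\mathrm{id}$.

The operator $Y$ from that lemma is block triangular. It is nilpotent if $c=0$, and is not nilpotent if $c=1$. Its dimension is a constant $D$, so $Y^D=0$ exactly when $c=0$. ∎

**Lemma 7.2.** *If $f$ has codegree at most 1, then $\operatorname{Holant}_{2^k}(\mathcal F)$ is $\oplus$P-hard unless $\mathcal F$ modulo 2 is contained in $\mathscr A$, $\mathscr A'$, $\mathscr M$ or $\mathrm{Fib}$.*

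*Proof.* If $\mathcal F$ is not vanishing, apply Theorem 2.1. Otherwise Theorem 4.5 gives a translation symmetry $b$, which fixes every gate. We will simulate arbitrarily many pins using a gate with only two legs.

If $f$ had codegree 0, self-loops would give a signature of full degree and arity 1 or 2. Such a signature is not fixed by $\tau_b$ (for arity 2, see (3)). So $f$ has codegree 1 and arity at least 3. Self-loops give a gate
$$g=e_2+\beta e_1+\gamma\ \ \text{of arity 3},\qquad\text{or}\qquad g=e_3+\beta e_2+\gamma e_1+\delta\ \ \text{of arity 4}.$$
In both cases $\tau_bg=g$ says that $b^2+\beta b=0$. Thus either $\beta=1$ and $b=1$, or $\beta=0$ and $b=\varepsilon$.

Put $p(u)=u^2+\beta u+\mu$, where $\mu=\beta+\gamma$. For $\varphi\in\mathbb F_2[u]$, let $\lambda(\varphi)$ be the coefficient of $u$ in the remainder of $\varphi$ modulo $p$. Define
$$\Lambda_N=\lambda\big((x_1+u)\cdots(x_N+u)\big).$$
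The values of $\lambda$ on $1,u,u^2,u^3,u^4$ are $0,1,\beta,\beta+\mu,\beta$. Hence $g$ is $\Lambda_3$, $\Lambda_4$ or $\Lambda_4+1$.

*Realizing $\Lambda_N$.* First we realize $\Lambda_2=e_1+\beta$. In arity 4, a self-loop on $g$ gives it. In arity 3, a self-loop gives the unary 1, and attaching this to $g$ gives $\Lambda_2$.

Joining $v_u$ to $v_{u'}$ through $\Lambda_2$ gives $u+u'+\beta$. Applying $\lambda$ in the variable $u'$, we have
$$\lambda\big(\varphi(u')(u+u'+\beta)\big)\equiv\varphi(u)\pmod{p(u)},$$
as one checks for $\varphi=1$ and $\varphi=u'$. So joining $\Lambda_N$ to $\Lambda_{N'}$ through $\Lambda_2$ gives $\Lambda_{N+N'-2}$.

Suppose that $g=\Lambda_4+1$. Join two copies of $g$ by one plain edge and one edge through $\Lambda_2$. Modulo $p(u)$ and $p(u')$,
$$(1+u+u')(u+u'+\beta)\equiv u+u'+\beta,$$
so the two copies of $\Lambda_4$ contribute $\Lambda_4$. The cross terms contribute $\Lambda_2(x_1,x_2)+\Lambda_2(x_3,x_4)=e_1$, and the two constants contribute 0. The result $\Lambda_4+e_1$ is the signature $\Lambda_4$ for the polynomial $p+1$. In this case we replace $p$ by $p+1$, which leaves $\Lambda_2$ unchanged.

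In all cases we now have a gate of linear size for $\Lambda_N$, for every even $N\ge2$.

*Simulating pins.* Let $\theta\in\mathbb F_4$ be a root of $p$, and put $\mathcal F'=\tau_\theta\mathcal F$. If $\theta\notin\mathbb F_2$, then $\beta=1$, so $\tau_1$ fixes $\mathcal F$. Hence $\mathcal F'$ is always defined over $\mathbb F_2$.

Take a grid over $\mathcal F'\cup\{x\}$, where $x=[0,1]$. Applying $\tau_\theta$ turns it into a grid over $\mathcal F\cup\{v_\theta\}$ with the same value. Replacing each $v_\theta$ by $v_u$ gives a value $G(u)\in\mathbb F_2[u]$, and we want $G(\theta)\in\mathbb F_2$.

The symmetry gives $G(u+b)=G(u)$. If $\beta=1$, then $G$ takes the same value at the two roots $\theta,\theta+1$ of $p$. If $\beta=0$, then $G'=0$ and $p=(u+\theta)^2$. In both cases $G\equiv G(\theta)\pmod p$.

Take two copies of the grid and delete the vertices labeled $v_u$. Attach the resulting $N$ legs to $\Lambda_{N+2}$. The gate obtained has two legs, and its signature is
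$$\lambda\big(G(u)^2(x+u)(y+u)\big)=G(\theta)\Lambda_2 .$$
So the oracle solves $\operatorname{Holant}_2(\mathcal F'\cup\{x\})$. This set is not vanishing, since $\langle x,x\rangle=1$. By Theorem 2.1 we have hardness unless $\mathcal F'$ is contained in $\mathscr A$, $\mathscr M$ or $\mathrm{Fib}$.

*The remaining sets.* If $\theta\in\mathbb F_2$, then $\mathcal F$ lies in the same class as $\mathcal F'$, because the three classes are closed under reversal. Otherwise every member of $\mathcal F'$ is invariant under reversal, and there are three cases.

- If $\mathcal F'\subseteq\mathscr A$, then $\mathcal F\subseteq\mathscr A'$.
- The invariant members of $\mathrm{Fib}$ are the constants, $[0,1,0]$ and the translates of equalities. So $\mathcal F'\subseteq\mathrm{Fib}$ implies $\mathcal F\subseteq\mathscr A$.
- The invariant members of $\mathscr M$ have degree at most 1, whereas $\tau_\theta f$ has degree at least 2. So $\mathcal F'\not\subseteq\mathscr M$. ∎

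## 8 The Main Dichotomy

It remains to show that the threshold exists and can be computed.

**Lemma 8.1.** *Let $f\in\mathcal F$. If some operator $Y\in\mathcal I(f)$ has exactly $\rho$ nonzero eigenvalues, with multiplicity, and $0<\rho<2^k$, then $f$ is persistent.*

*Proof.* Lift $Y$ to a quantum gate in which every term contains a vertex labeled $f$. Some positive power $E$ of the lift is idempotent modulo $2^k$. Its image is a free $\mathbb Z/2^k$-module. The rank of this module is the rank of $E$ modulo 2, which is $\rho$.

Hence $\operatorname{tr}E^t\equiv\rho\not\equiv0\pmod{2^k}$ for every $t\ge1$. This trace is an integer combination of values of grids, each with at least $t$ vertices labeled $f$. ∎

Call a grid *narrow* if its vertices can be ordered so that at most $2\Delta+1$ edges leave each initial segment. The next lemma does not use symmetry.

**Lemma 8.2.** *Over $\mathbb Z$, the value of any grid is an integer combination of values of narrow grids with the same labeled vertices.*

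*Proof.* Order the vertices $w_1,\dots,w_N$, and let $h_j$ count the edges leaving $\{w_1,\dots,w_j\}$. Let $i$ be the first index that maximizes $h_i$. We use induction on $\sum_jh_j$, and then on the number of edges between $w_i$ and $w_{i+1}$. We may assume $h_i\ge2\Delta+2$.

If there is no edge between $w_i$ and $w_{i+1}$, exchange these vertices. This replaces $h_i$ by $h_{i-1}+h_{i+1}-h_i<h_i$, and changes no other $h_j$.

Otherwise let $y,y'$ be the halves of such an edge, at $w_i$ and $w_{i+1}$ respectively. At least two edges pass over both vertices. Let their halves be $a,a'$ and $b,b'$, with $a$ and $b$ on the left.

Among three Boolean values two are equal. So the $3\times3$ matrix of equality indicators with rows $(a,b',y)$ and columns $(a',b,y')$ has determinant 0. Its diagonal term is the present wiring. This expresses our value as a signed sum of the values of five rewired grids.

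At every cut, the three original edges cross as often as any matching of these six halves can. So no $h_j$ increases. One rewiring has the edges $ab$, $a'b'$, $yy'$, and it decreases $h_i$. The other four have fewer edges between $w_i$ and $w_{i+1}$. The induction hypothesis applies to all five. ∎

*Proof of Theorem 5.3.* Case 1 follows from Lemma 5.4 with $T=0$, and from Lemma 5.5.

In case 2, some $f\in\mathcal F$ lies outside $\mathscr L$. Suppose first that it has type $(r,r)$. As an operator it then has one nonzero eigenvalue for each odd $\binom rj$, so between 1 and $r+1$ in total. If instead it has positive excess, apply Lemma 4.4 with $X=f$. In both cases Lemma 8.1 shows that $f$ is persistent when $2^k>2\Delta$. So $\kappa$ exists and is at most $\log_2\Delta+2$.

For $k<\kappa$, Lemma 5.5 gives an algorithm. For $k\ge\kappa$, some signature outside $\mathscr L$ is persistent. Hardness then follows from Theorem 6.4, Lemma 7.1 or Lemma 7.2.

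If $\kappa=1$, some grid has odd value. Conversely, a grid of odd value must contain a vertex of positive excess, by Theorem 4.5. Disjoint copies of that grid show that the label of this vertex is persistent for $k=1$. So $\kappa=1$ exactly when $\mathcal F$ is not vanishing.

Finally we decide whether $f\in\mathcal F$ is persistent for a given $k$. By Lemma 8.2 it suffices to consider narrow grids. Form a finite automaton whose states are the signatures modulo $2^k$ of arity at most $2\Delta+1$. A transition adds one labeled vertex, and joins some of its legs to existing legs or to each other. Narrow grids correspond to the nonempty walks from the scalar 1 to a scalar. So $f$ is persistent exactly when some walk from 1 to a nonzero scalar uses a transition labeled $f$ that lies on a cycle. This is decidable, and hence $\kappa$ is computable. ∎

**Corollary 8.3.** *Every positive integer is the threshold of some set. For $s\ge2$ and $r=2^s-1$, the number of $r$-factors of a $2r$-regular multigraph is divisible by $2^s$, and is $\oplus$P-hard to compute modulo $2^{s+1}$.*

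*Proof.* The set $\{[1,0,0,1],[0,1,1]\}$ lies in none of the five classes and is not vanishing, so its threshold is 1.

The signature $[0,0,1,0,0]$ lies in none of the five classes and is fixed by $\tau_1$. As an operator on $V^{\otimes2}$ it has two nonzero eigenvalues. By Lemma 8.1 its threshold is 2.

Now let $f$ be the Exact-$r$ signature of arity $n=2r$. Modulo 2 it equals $\sum_{j\le n}\binom jr e_j=e_r$. So it has type $(r,r)$, lies in none of the five classes, and has $2^s$ nonzero eigenvalues. By Lemma 8.1 it is persistent for $k=s+1$. It remains to prove the divisibility.

Work over $\mathbb Z$. Let $L$ act on a signature as the sum, over its legs, of the matrix $\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$. Then
$$(Lf)_w=wf_{w-1}-(n-w)f_{w+1}.$$
This equals $\pm(r+1)$ for $w=r\pm1$, and is 0 otherwise. So $Lf\equiv0\pmod{2^s}$. The matrix is skew-symmetric, so its contributions at the two ends of an edge cancel. Hence every gate $R$ over $\{f\}$ satisfies $LR\equiv0\pmod{2^s}$.

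Let $R$ be the gate obtained by deleting one vertex from a grid. Let $R_w$ be the sum of its values on the inputs of weight $w$, with $R_{-1}=0$. The value of the grid is $R_r$. Summing $LR$ over the inputs of weight $w$ gives
$$(w+1)R_{w+1}\equiv(n-w+1)R_{w-1}\pmod{2^s}.$$
Taking $w=0,2,4,\dots$ shows that $R_j\equiv0\pmod{2^s}$ for every odd $j$, and in particular for $j=r$. ∎
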